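\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\defect}{def}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Dimensions of affine Deligne-Lusztig varieties]{A short computation of the dimensions of affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a finite field $k=\mathbb F_q$, and put $F:=k((\epsilon))$, $L:=\bar k((\epsilon))$ and $\mathfrak o:=\bar k[[\epsilon]]$. Raising coefficients to the $q$-th power defines an automorphism $\sigma$ of $L$. We work with a split connected reductive $k$-group $G$, a split maximal torus $A$, and a Borel subgroup $B=AU$. The Weyl group is $W$, and $2\rho$ is the sum of the positive roots. For a coweight $\lambda$ we put $\epsilon^\lambda:=\lambda(\epsilon)$, and $\lambda_{\dom}$ is the dominant member of $W\lambda$. The notation $\lambda'\le\lambda$ means that $\lambda-\lambda'$ is a sum of positive coroots.

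Let $K:=G(\mathfrak o)$, and let $X:=G(L)/K$ be the affine Grassmannian. An element $b\in G(L)$ and a dominant coweight $\mu$ determine the affine Deligne-Lusztig variety
\[
X_\mu(b):=\{gK\in X: g^{-1}b\sigma(g)\in K\epsilon^\mu K\}.
\]
Attached to $b$ are its Newton homomorphism $\nu_b$, the dominant rational coweight $\bar\nu_b$ conjugate to $\nu_b$, and its $\sigma$-centralizer $J$, a reductive $F$-group \cite{Kot85,Kot97}. Write $\defect_G(b)$ for the difference between the $F$-ranks of $G$ and $J$. Rapoport predicted that whenever $X_\mu(b)$ is non-empty,
\[
\dim X_\mu(b)=\langle\rho,\mu-\bar\nu_b\rangle-\tfrac12\defect_G(b). \tag{$*$}
\]

The main result of G\"ortz, Haines, Kottwitz and Reuman \cite[Theorem 2.15.1]{GHKR} is the case $b=\epsilon^\nu$: if $\nu_{\dom}\le\mu$, then
\[
\dim X_\mu(\epsilon^\nu)=\langle\rho,\mu-\nu_{\dom}\rangle.
\]
They develop a dimension theory for subsets of $U(L)$, analyze the orbits and stabilizers of a twisted action of $U(\mathfrak o)$ on itself, and then invoke the dimension formula of Mirkovi\'c and Vilonen \cite{MV}. Using intersection cohomology they also show that $X_\mu(\epsilon^\nu)$ is equidimensional. A longer argument \cite[Theorem 5.8.1]{GHKR} reduces $(*)$ to superbasic elements of $GL_n$, and Viehmann \cite{Vie} settled that case by a combinatorial study of extended semi-modules. The generalizations by Hamacher \cite{Ham} and Zhu \cite{Zhu17} use the same reduction.

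In section \ref{sec.split} we give a short proof of the main result of \cite{GHKR}, starting from the basic description of the $K$- and $U(L)$-orbits on $X$. It consists of an induction along a filtration with affine strata, followed by a comparison of codimensions under one \'etale map of finite dimensional varieties. No image or stabilizer of a twisted action is computed, and the theorem of Mirkovi\'c and Vilonen is not assumed. Because we work with closed Schubert varieties, non-emptiness and equidimensionality come out together with the dimension (Theorem \ref{thm.main}).

The ingredients of that section have been used before. Translation by $A(F)$ is taken from \cite{GHKR}. The induction is that of \cite{MV}, with affineness in place of hyperplane sections, as in Fargues and Scholze \cite[VI.3]{FS}. The closest earlier work is that of Xiao and Zhu \cite[\S4]{XZ}, who use Lang maps and the graph of Frobenius to relate the irreducible components of these varieties to Mirkovi\'c-Vilonen cycles. Our point is that the dimension theorem needs only the differential of such a map.

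Section \ref{sec.general}, which is not needed for the main result, proves $(*)$ for every $b$. In particular it gives the conclusion of \cite[Theorem 5.8.1]{GHKR} without the hypothesis on the Levi subgroup. Both the fiber dimension calculations of \cite[\S\S3--5]{GHKR} and the combinatorics of \cite{Vie} are replaced by one identity (Proposition \ref{prop.vol}): over a finite field, a Newton stratum in $K\epsilon^\mu K$ has the same volume as an explicit union of Iwasawa strata. For the basic stratum, which includes the superbasic case, this follows by subtracting the other strata from the whole. A theorem of He \cite{He} then takes us from Newton strata back to $X_\mu(b)$.

We have not found this identity in the literature. It is a twisted relative of the descent of Casselman \cite{Cas} and the compact traces of Clozel \cite{Clo}, which Kret \cite{Kre} used to find the dimension of the basic stratum in certain Shimura varieties. It also resembles Spitzer's combinatorial lemma \cite{Spi}. Zhou and Zhu \cite{ZZ} count points on affine Deligne-Lusztig varieties as well, but they take $(*)$ as an input.

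\section{Elements of the split torus}\label{sec.split}

\subsection{Orbits on $X$}\label{sub.orbits}
Subvarieties of $X$ are reduced and of finite type, and a subset is \emph{bounded} if it lies in a closed subvariety. The dimension of a locally closed subset of $X$ is the supremum of the dimensions of its subvarieties.

Put $x_\lambda:=\epsilon^\lambda K$ and $X_\lambda:=U(L)x_\lambda$. For dominant $\lambda$ put $X^\lambda:=Kx_\lambda$ and $O_\lambda:=U(\mathfrak o)x_\lambda$. We write $\lambda\gg0$ to mean that $\langle\alpha,\lambda\rangle$ is sufficiently large for all simple roots $\alpha$. The following facts are standard (see for instance \cite{Zhu16}).
\begin{enumerate}
\item[(a)] The closure $\overline{X^\mu}$ is an irreducible projective variety of dimension $2\langle\rho,\mu\rangle$. It is the union of the $X^{\mu'}$ with $\mu'\le\mu$.
\item[(b)] The $X_\lambda$ partition $X$ into locally closed subsets, and each $\bigcup_{\lambda'\le\lambda}X_{\lambda'}$ is closed.
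\item[(c)] The cell $O_\lambda$ is an affine space of dimension $2\langle\rho,\lambda\rangle$.
\end{enumerate}

A regular dominant cocharacter of $A$ contracts $X_\lambda$ to $x_\lambda$ and preserves $\overline{X^\mu}$. So $X_\lambda$ meets $\overline{X^\mu}$ exactly when $\lambda_{\dom}\le\mu$. In particular a bounded set meets only finitely many $X_\lambda$.

Elements of $U(L)$ whose root coordinates have poles of bounded order lie in $\epsilon^{-\lambda}U(\mathfrak o)\epsilon^\lambda$ for $\lambda\gg0$. Hence every bounded subset $D$ of an orbit $X_\eta$ satisfies
\begin{equation}\label{eq.translate}
\epsilon^{\lambda}D\subset O_{\lambda+\eta}\qquad(\lambda\gg0).
\end{equation}
Taking $D=X_\eta\cap\overline{X^\mu}$, we see that this intersection is closed in the affine space $\epsilon^{-\lambda}O_{\lambda+\eta}$. It is therefore affine.

\subsection{Filtrations with affine strata}
Recall that the complement of a non-empty affine open subset of an irreducible variety has pure codimension one \cite[21.12.7]{EGA}. If the variety is projective and is not a point, then this complement is non-empty.

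\begin{lemma}\label{lem.filt}
Let $Z$ be an irreducible projective variety of dimension $n$. Let $\emptyset=Z_{-1}\subset Z_0\subset\dots\subset Z_n=Z$ be closed subsets such that each $Z_j\setminus Z_{j-1}$ is affine. Then $Z_j$ has pure dimension $j$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
Let $C$ be an irreducible component of $Z_j$. Its open subset $C\setminus Z_{j-1}$ is affine. So either $C\subset Z_{j-1}$, or $C$ is a point, or $C\cap Z_{j-1}$ is non-empty of pure codimension one in $C$. Ascending induction now gives $\dim Z_j\le j$. Every component of $Z_{j-1}$ is a component of some $C\cap Z_{j-1}$, so descending induction shows that all components of $Z_j$ have dimension at least $j$.
\end{proof}

\begin{proposition}[Mirkovi\'c-Vilonen]\label{prop.mv}
If $\lambda_{\dom}\le\mu$, then $X_\lambda\cap\overline{X^\mu}$ has pure dimension $\langle\rho,\mu+\lambda\rangle$, and $X_\lambda\cap X^\mu$ is dense in it.
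\end{proposition}

\begin{proof}
Any such $\lambda$ satisfies $w_0\mu\le\lambda\le\mu$, where $w_0$ is the longest element of $W$. Thus
\[
h(\lambda):=\langle\rho,\mu+\lambda\rangle=\langle\rho,\lambda-w_0\mu\rangle
\]
is an integer between $0$ and $2\langle\rho,\mu\rangle=\dim\overline{X^\mu}$. Let $Z_j$ be the union of the $X_\lambda\cap\overline{X^\mu}$ with $h(\lambda)\le j$. By (b) it is closed, and the pieces with $h(\lambda)=j$ are open and closed in $Z_j\setminus Z_{j-1}$. These pieces are affine, so Lemma \ref{lem.filt} gives the first statement. The second follows, since $X_\lambda\cap\overline{X^{\mu'}}$ has smaller dimension when $\mu'<\mu$.
\end{proof}

\subsection{Key proposition}
Fix a dominant coweight $\nu$. For each dominant $\mu$ consider the closed subset
\[
Y^\mu:=\{gK\in X: g^{-1}\epsilon^\nu\sigma(g)x_0\in\overline{X^\mu}\}=\bigcup_{\mu'\le\mu}X_{\mu'}(\epsilon^\nu).
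\]
It is stable under translation by every $\epsilon^\lambda$.

\begin{proposition}\label{prop.key}
Let $\lambda\gg0$. Then $Y^\mu\cap O_\lambda$ is non-empty if and only if $\nu\le\mu$, and in that case it has pure dimension $\langle\rho,\mu-\nu\rangle$.
\end{proposition}

\begin{proof}
For large $n$ the action of $U(\mathfrak o)$ on $O_\lambda$ and on $O_{\lambda+\nu}$ factors through $H:=U(\mathfrak o/\epsilon^n\mathfrak o)$, a smooth connected algebraic group over $\bar k$. Let $p:H\to O_\lambda$ and $p':H\to O_{\lambda+\nu}$ be the orbit maps through $x_\lambda$ and $x_{\lambda+\nu}$. Like all orbit maps, they are flat and surjective.

Since $\nu$ is dominant, $\psi(u):=\epsilon^\nu\sigma(u)\epsilon^{-\nu}$ defines an endomorphism of $H$. It factors through Frobenius, so its differential vanishes. Hence
\[
f:H\to H,\qquad f(u):=u^{-1}\psi(u),
\]
has the same differential at $u$ as the isomorphism $v\mapsto v^{-1}\psi(u)$. Thus $f$ is \'etale.

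By \eqref{eq.translate} we have
\[
T:=O_{\lambda+\nu}\cap\epsilon^\lambda\overline{X^\mu}=\epsilon^\lambda\bigl(X_\nu\cap\overline{X^\mu}\bigr).
\]
For $u\in U(\mathfrak o)$ and $g=u\epsilon^\lambda$ we have $g^{-1}\epsilon^\nu\sigma(g)x_0=\epsilon^{-\lambda}f(u)x_{\lambda+\nu}$, and so
\[
p^{-1}(Y^\mu\cap O_\lambda)=(p'f)^{-1}(T).
\]
If $\nu\not\le\mu$, then $T$ is empty, and so is $Y^\mu\cap O_\lambda$. If $\nu\le\mu$, then $Y^\mu\cap O_\lambda$ contains $x_\lambda$, and by Proposition \ref{prop.mv} the set $T$ has pure codimension
\[
c:=2\langle\rho,\lambda+\nu\rangle-\langle\rho,\mu+\nu\rangle
\]
in $O_{\lambda+\nu}$. As $p'f$ is flat, $(p'f)^{-1}(T)$ has pure codimension $c$ in $H$. As $p$ is flat and surjective, $Y^\mu\cap O_\lambda$ has pure codimension $c$ in $O_\lambda$. Its dimension is therefore $2\langle\rho,\lambda\rangle-c=\langle\rho,\mu-\nu\rangle$.
\end{proof}

\subsection{Main result}

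\begin{theorem}\label{thm.main}
Let $\mu$ be a dominant coweight, and let $\nu$ be any coweight with $\nu_{\dom}\le\mu$. Then $X_\mu(\epsilon^\nu)$ is non-empty, and
\[
\dim X_\mu(\epsilon^\nu)=\langle\rho,\mu-\nu_{\dom}\rangle.
\]
Moreover all its irreducible components have this dimension.
\end{theorem}

\begin{proof}
Translation by a representative of $w\in W$ in $G(k)$ carries $X_\mu(\epsilon^\nu)$ onto $X_\mu(\epsilon^{w\nu})$, so we may assume that $\nu$ is dominant. Put $d:=\langle\rho,\mu-\nu\rangle$.

Let $C$ be an irreducible subvariety of $Y^\mu$. Some $X_\eta$ meets $C$ in a dense subset, and by \eqref{eq.translate} a translate of this subset lies in $Y^\mu\cap O_\lambda$ with $\lambda\gg0$. By Proposition \ref{prop.key}, $C$ therefore lies in an irreducible closed subvariety of $Y^\mu$ of dimension $d$. So $Y^\mu$, which contains $x_0$, has pure dimension $d$.

The same argument shows that for each of the finitely many dominant $\mu'<\mu$ the set $Y^{\mu'}$ is empty or has dimension less than $d$. The complement of these sets in $Y^\mu$ is $X_\mu(\epsilon^\nu)$, which thus meets every component of $Y^\mu$ in a dense open subset.
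\end{proof}

\section{Arbitrary elements $b$}\label{sec.general}

\subsection{Notation related to finite fields}
Fix $s\ge1$, and put $k_s:=\mathbb F_{q^s}$, $E:=k_s((\epsilon))$, $\mathfrak o_E:=k_s[[\epsilon]]$ and $K_E:=G(\mathfrak o_E)$. Haar measures on groups of $E$-points give volume $1$ to the $\mathfrak o_E$-points. A function on $G(E)$ is \emph{spherical} if it is compactly supported and bi-invariant under $K_E$.

For $g\in G(E)$ the homomorphism $\nu_g$ is defined over $E$. In any representation its weights are $1/s$ times the valuations of the eigenvalues of $g\sigma(g)\cdots\sigma^{s-1}(g)$. In particular $\bar\nu_g$ is a locally constant function of $g\in G(E)$. We also have \cite[\S4]{Kot85}
\begin{equation}\label{eq.newton}
\nu_{hg\sigma(h)^{-1}}=\Int(h)\circ\nu_g,\qquad \Int(g)\circ\sigma(\nu_g)=\nu_g.
\end{equation}

Let $\nu$ be a dominant rational coweight. Let $M$ be its centralizer, and let $P=MN$ be the parabolic subgroup containing $B$ with Levi factor $M$. We put
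\[
G_\nu:=\{g\in G(E):\bar\nu_g=\nu\},\qquad M_\nu:=\{m\in M(E):\nu_m=\nu\}.
\]
For $\lambda\in X_*(A)$ let $r(\lambda)$ be the point of the closed dominant chamber nearest to $\lambda$, for a $W$-invariant Euclidean metric. This point is rational, and (see \cite[\S1.4]{Kot06})
\begin{equation}\label{eq.r}
r(\lambda)=\nu\iff \nu-\lambda\in\sum_{\alpha\in\Delta_M}\mathbb R_{\ge0}\,\alpha^\vee,
\end{equation}
where $\Delta_M$ is the set of simple roots of $M$. Note that this condition is the same for $G$ and for $M$.

\subsection{Descent to $M$}

\begin{lemma}\label{lem.descent}
Let $\varphi$ be spherical on $G(E)$, and define a spherical function on $M(E)$ by $\varphi_M(m):=\int_{N(E)}\varphi(mn)\,dn$. Then
\[
\int_{G_\nu}\varphi(g)\,dg=\int_{M_\nu}\varphi_M(m)\,dm.
\]
\end{lemma}

\begin{proof}
Let $\bar N$ be opposite to $N$, and let $\bar N_1$ be the kernel of $\bar N(\mathfrak o_E)\to\bar N(k_s)$. Let $S\subset K_E$ be the union of the sets $\gamma\bar N_1$, where $\gamma$ runs through representatives in $G(k_s)$ for $G(k_s)/P(k_s)$. Both $S$ and $\sigma(S)$ are systems of representatives for $K_E/P(\mathfrak o_E)=G(E)/P(E)$. We compare the two maps $S\times P(E)\to G(E)$ given by
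\[
i(\kappa,p):=p\,\sigma(\kappa)^{-1},\qquad j(\kappa,p):=\kappa\, p\,\sigma(\kappa)^{-1}.
\]
Clearly $\varphi(i(\kappa,p))=\varphi(j(\kappa,p))=\varphi(p)$. The map $i$ is bijective, and it identifies $dg$ with the product of a probability measure on $S$ and the left Haar measure $dm\,dn$ on $P(E)$. Put $P_\nu:=M_\nu N(E)$. By the change of variables formula, it suffices to show that $j$ maps the open set $S\times P_\nu$ bijectively onto $G_\nu$, and that on this set the Jacobians of $i$ and $j$ have the same non-zero absolute value.

Let $p=nm$ with $n\in N(E)$ and $m\in M_\nu$. The automorphism $\psi:=\Int(m)\circ\sigma$ contracts $N(E)$, because $\nu$ is positive on the roots in $N$. So the product $u:=n\psi(n)\psi^2(n)\cdots$ converges, and $p=um\sigma(u)^{-1}$. By \eqref{eq.newton} the element $g=j(\kappa,p)$ has $\nu_g=\Int(\kappa u)\circ\nu$. Thus $g\in G_\nu$, and the parabolic subgroup defined by $\nu_g$ is $\kappa P\kappa^{-1}$. Hence $g$ determines $\kappa$, and then $p$.

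Conversely, let $g\in G_\nu$. As $G$ is split, $\nu_g=\Int(h)\circ\nu$ for some $h\in G(E)$. Then $h^{-1}g\sigma(h)\in M_\nu$ by \eqref{eq.newton}. Writing $h=\kappa p'$ with $\kappa\in S$ and $p'\in P(E)$, we get $\kappa^{-1}g\sigma(\kappa)\in P_\nu$. This proves bijectivity.

For the Jacobians we regard all spaces as $F$-analytic manifolds; note that $\sigma$ is $F$-linear on $E$. Up to left and right translations in $G(E)$, which preserve $dg$, the differentials of $i$ and $j$ at $(\kappa,p)$ are the maps $\bar{\mathfrak n}(E)\oplus\mathfrak p(E)\to\mathfrak g(E)$ of Lie algebras given by
\[
(y,z)\mapsto z-\sigma y,\qquad (y,z)\mapsto z-\sigma y+\Ad(p)^{-1}y.
\]
The first is invertible. The ratio of their determinants is the determinant of $1-\Phi^{-1}$ on $(\mathfrak g/\mathfrak p)(E)$, where $\Phi:=\Ad(p)\sigma$. For $p\in P_\nu$ all slopes of $\Phi$ on this space are negative. So $\Phi^{-1}$ is topologically nilpotent, and the ratio is a unit.
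\end{proof}

\subsection{Volumes of Newton strata}

\begin{proposition}\label{prop.vol}
For every spherical $\varphi$ and every dominant rational $\nu$,
\[
\int_{G_\nu}\varphi(g)\,dg=\sum_{\lambda:\,r(\lambda)=\nu}\ \int_{U(E)}\varphi(\epsilon^\lambda u)\,du.
\]
\end{proposition}

\begin{proof}
We use induction on the semisimple rank of $G$. If $\nu$ is not central, then $M\ne G$. In this case the formula follows from Lemma \ref{lem.descent} and the formula for $(M,\varphi_M,\nu)$, in view of \eqref{eq.r} and the decomposition $U=(U\cap M)N$.

For central $\nu$ we may assume that $\varphi$ is supported on a single double coset $K_E\epsilon^\mu K_E$. Both sides then vanish unless $\nu-\mu$ lies in the real span of the coroots, and exactly one central $\nu$ has this property. So the formula is known for all $\nu$ but one. Summed over all $\nu$, each side gives $\int_{G(E)}\varphi$, the right side by the Iwasawa decomposition. These sums are finite, and the remaining case follows by subtraction.
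\end{proof}

\subsection{The largest term}
The coweight $\lambda_b$ in the next proof is the ``best integral approximation'' to the Newton point that occurs in the conjecture of Chen and Zhu (see \cite{XZ,ZZ}). Its relation with the defect is due to Kottwitz \cite{Kot06}, and the passage to groups of type $A$ follows \cite[\S5.9]{GHKR}.

\begin{lemma}\label{lem.defect}
Suppose that $X_\mu(b)$ is non-empty, and put $\nu:=\bar\nu_b$. Then
\[
\min\{\langle\rho,\nu-\lambda\rangle:\lambda_{\dom}\le\mu,\ r(\lambda)=\nu\}=\tfrac12\defect_G(b).
\]
\end{lemma}

\begin{proof}
We may assume that $\nu_b=\nu$, so that $b\in M(L)$. After $\sigma$-conjugating in $M(L)$ we may also assume that $b\in M'(L)$, where $M'\subset M$ is a standard Levi subgroup chosen as small as possible.

The $\sigma$-centralizer $J'$ of $b$ in $M'$ is an inner form of $M'$ that is anisotropic modulo its center. Indeed, a non-central $F$-cocharacter of $J'$ could be conjugated in $M'(L)$ to an $M'$-dominant coweight, whose centralizer in $M'$ would contain a $\sigma$-conjugate of $b$. Since $J'$ is a Levi subgroup of $J$, it follows that $\defect_G(b)$ is the semisimple rank of $M'$. By the classification of anisotropic groups over local fields \cite[\S4]{Tit}, the adjoint group of $M'$ is a product of groups $PGL_n$, and in each factor the valuation of the determinant of $b$ is prime to $n$.

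Let $P'$ be the standard parabolic subgroup with Levi factor $M'$. Choose $g\in P'(L)$ with $gK\in X_\mu(b)$, and define $\lambda'$ by $g^{-1}b\sigma(g)\in U(L)\epsilon^{\lambda'}M'(\mathfrak o)$. Then $\lambda'_{\dom}\le\mu$ by \ref{sub.orbits}. Moreover $\lambda'$ represents the class of $b$ in $X_*(A)/Q'$, where $Q'$ is the coroot lattice of $M'$, and so $\nu-\lambda'\in Q'\otimes\mathbb Q$. Let $\lambda_b$ be the element of $\lambda'+Q'$ for which
\[
\nu-\lambda_b=\sum_{\alpha\in\Delta_{M'}}c_\alpha\alpha^\vee,\qquad 0\le c_\alpha<1.
\]
By \eqref{eq.r} we have $r(\lambda_b)=\nu$.

In a factor $PGL_n$, represent $\lambda_b$ by a vector in $\mathbb Z^n$. The sum $e$ of its entries is prime to $n$. Its partial sums are $\lfloor je/n\rfloor$, and the $c_\alpha$ are the fractional parts of $je/n$ for $0<j<n$. These add up to $(n-1)/2$. Summing over the factors gives $\langle\rho,\nu-\lambda_b\rangle=\frac12\defect_G(b)$.

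Any two entries of this vector differ by at most $1$, so $\lambda_b$ is minuscule for $M'$. It therefore lies in the convex hull of the orbit of $\lambda'$ under the Weyl group of $M'$, and hence $(\lambda_b)_{\dom}\le\mu$.

Finally, suppose that $\lambda_{\dom}\le\mu$ and $r(\lambda)=\nu$. The coefficients of $\nu-\lambda$ with respect to the simple coroots are non-negative, and they are congruent modulo $\mathbb Z$ to those of $\nu-\lambda_b$. Thus $\langle\rho,\nu-\lambda\rangle\ge\langle\rho,\nu-\lambda_b\rangle$.
\end{proof}

\subsection{Rapoport's formula}
We use the following comparison between Newton strata and affine Deligne-Lusztig varieties, whose proof does not depend on $(*)$. Let $[b]$ be the $\sigma$-conjugacy class of $b$. Let $I\subset K$ be a $\sigma$-stable Iwahori subgroup, and let $K_n$ be the kernel of $K\to G(\mathfrak o/\epsilon^n\mathfrak o)$. For $x\in X_*(A)\rtimes W$ put $X_x(b):=\{gI:g^{-1}b\sigma(g)\in IxI\}$. Then, for large $n$, the set $[b]\cap IxI$ is the inverse image of a locally closed subset of $IxI/K_n$, and
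\[
\dim\bigl(([b]\cap IxI)/K_n\bigr)-\dim (I/K_n)=\dim X_x(b)+2\langle\rho,\bar\nu_b\rangle.
\]
See \cite[Theorem 2.23]{He}, or \cite[\S3.1]{MiV} for another proof.

The $X_x(b)$ with $IxI\subset K\epsilon^\mu K$ partition a $K/I$-bundle over $X_\mu(b)$. Taking the maximum over these $x$, we find that the constructible set $\mathcal N:=([b]\cap K\epsilon^\mu K)/K_n$ satisfies
\begin{equation}\label{eq.he}
\dim\mathcal N-\dim (K/K_n)=\dim X_\mu(b)+2\langle\rho,\bar\nu_b\rangle.
\end{equation}

\begin{theorem}\label{thm.general}
Let $b\in G(L)$, and suppose that $X_\mu(b)$ is non-empty. Then
\[
\dim X_\mu(b)=\langle\rho,\mu-\bar\nu_b\rangle-\tfrac12\defect_G(b).
\]
\end{theorem}

\begin{proof}
Put $\nu:=\bar\nu_b$ and $V:=\bigcup_{r(\lambda)=\nu}X_\lambda\cap X^\mu$. A $\sigma$-conjugacy class is determined by its Newton point and its image in the quotient of $X_*(A)$ by the coroot lattice \cite[4.13]{Kot97}. Hence $[b]\cap K\epsilon^\mu K$ consists of all elements of $K\epsilon^\mu K$ with Newton point $\nu$. In particular $\mathcal N$, like $V$, is defined over $k$.

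Apply Proposition \ref{prop.vol} to the characteristic function of $K_E\epsilon^\mu K_E$. By Lang's theorem the $k_s$-points of $\mathcal N$ lift to $G(E)$, so the result reads
\[
\frac{\#\mathcal N(k_s)}{\#(K/K_n)(k_s)}=\#V(k_s)\qquad(s\ge1).
\]
By the Lang-Weil estimates, a constructible set $D$ defined over $k$ has dimension $\limsup_s\log\#D(k_s)/\log q^s$. So the left side of \eqref{eq.he} equals $\dim V$. Proposition \ref{prop.mv} and Lemma \ref{lem.defect} give
\[
\dim V=\max\{\langle\rho,\mu+\lambda\rangle:\lambda_{\dom}\le\mu,\ r(\lambda)=\nu\}
=\langle\rho,\mu+\nu\rangle-\tfrac12\defect_G(b).
\]
Subtracting $2\langle\rho,\nu\rangle$ finishes the proof.
\end{proof}

\end{document}
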